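\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathds{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\NA}{\mathit{NA}}
\newcommand{\FA}{\mathit{FA}}
\newcommand{\BV}{\mathit{BV}}
\newcommand{\pp}{\mathbf{p}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{axiom}[2]{\par\medskip\noindent\textbf{Axiom #1 (#2).}\ }{\par\medskip}
\newenvironment{property}[2]{\par\medskip\noindent\textbf{Property #1 (#2).}\ }{\par\medskip}

\title{Values of Non-Atomic Voting Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

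\begin{abstract}
A voting system with several houses and a continuum of voters is a product of weighted majority games. Mertens showed in 1988 that the closed algebra generated by $bv'\NA$, which contains all such products, has a value in the sense of Aumann and Shapley. We prove that this value is not unique, and we find all values on the algebra. The axioms force the houses to be won in the order given by a Cauchy process. What they leave free is a rule for choosing the pivotal voter from the jumps of that process. One further requirement singles out the Mertens value. The construction also gives new values of norm one on the space of vector measure games of bounded variation.
\end{abstract}

\section{Introduction}\label{sec:intro}

The value of a cooperative game pays each player the expected marginal contribution to a coalition that grows in random order \citep{S53}. It is used to measure voting power \citep{SS54}, to analyze taxation \citep{AK77} and to share costs \citep{BH82}. In many of these settings the players are numerous and individually negligible. For such games, \citet{AS74} defined a value by four axioms: linearity, symmetry, efficiency and positivity. They proved that there is exactly one value on the space $bv'\NA$, which is generated by functions of a single non-atomic measure and contains the weighted majority games. See \citet{N02} for a survey.

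Many voting systems require a majority in several houses at once, for instance a majority of a country and a majority of one of its regions. The resulting game is a product of weighted majority games, so the natural domain for the theory is the closed algebra $\A$ generated by $bv'\NA$. The existence of a value on $\A$ was established by \citet{M88}, who averaged marginal contributions over small Cauchy perturbations of the diagonal. \citet{N01} used Cauchy perturbations and generalized limits to obtain a value of norm one on a space $\Q\supseteq\A$ generated by vector measure games of bounded variation.

Whether the axioms force these constructions is the uniqueness problem for non-differentiable games. The main results so far are affirmative. \citet{T81} proved uniqueness for glove markets. \citet{H01,H02} characterized the Mertens solution for convex and piecewise linear cost functions and for markets with finitely many types, and \citet{E12b} did so for vector measure market games. \citet{E12a} showed that the Mertens and Neyman values agree up to generalized limits, as a step towards characterizing all values of norm one for vector measure games of bounded variation. The uniqueness theorems above all concern continuous games. As far as we know, uniqueness on $\A$ has remained undecided.\footnote{Multiple values are known in other settings: for games with large players \citep{H73}, and on the specially constructed spaces of \citet{HN88}, where the value of a vector measure game need not be a linear combination of its measures.}

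In this paper, we determine all values on $\A$ (Theorem \ref{th:main}). There are infinitely many, and they already disagree on a majority game with two houses. Every value selects the pivotal \emph{house} as Mertens does, by means of a Cauchy process indexed by the houses. This process has jumps, which are located at individual voters. A value may select the pivotal \emph{voter} among these locations by any rule that depends on the sizes of the jumps, and there is no other freedom. No continuity or norm condition is assumed. We then show that the Mertens value is the only one that pays the same amount to coalitions with the same weight in every house (Theorem \ref{th:mertens}). Finally, we extend the new values to vector measure games (Theorem \ref{th:ext}). Hence the Mertens and Neyman constructions do not exhaust the values of norm one on $\Q$, whichever generalized limit is used. We do not classify all values on $\Q$.

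Several ingredients of the proofs come from earlier work. The link between symmetry and the Cauchy law is due to \citet{M88}, and our construction modifies the smoothing of \citet{N01}. The passage from positivity and efficiency to a random order follows \citet{W88}; random paths also underlie the work of \citet{H01,H02}. The description of the pivot is of the kind familiar from exchangeable random measures \citep{K05}.

Sections \ref{sec:notation} and \ref{sec:axioms} present the setting and the axioms. Section \ref{sec:main} contains the characterization, Section \ref{sec:other} treats the Mertens value, and Section \ref{sec:ext} treats vector measure games. All proofs are in the appendices.

\section{Voting Games: Motivation and Notation}\label{sec:notation}

\subsection{Notation and Definitions}

The set of players is $I=[0,1]$, and a \emph{coalition} is a Borel subset of $I$. A \emph{game} is a real function $v$ on coalitions with $v(\varnothing)=0$. It is \emph{monotone} if $v(T)\le v(T')$ whenever $T\subseteq T'$. Its norm $\|v\|$ is the supremum of $\sum_i|v(T_i)-v(T_{i-1})|$ over finite increasing chains of coalitions. The games of finite norm form a Banach algebra $\BV$, and the finitely additive ones form the subspace $\FA$. We write $\NA$ for the finite signed non-atomic measures and $\NA^1$ for the probability measures among them; $\NA(S)$ and $\NA^1(S)$ consist of those carried by $S$. An \emph{automorphism} is a Borel bijection $\theta$ of $I$, and it acts on games by $(\theta_*v)(S)=v(\theta S)$.

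Let $bv'$ be the set of functions $f:[0,1]\to\R$ of bounded variation that vanish at $0$ and are continuous at $0$ and $1$. The space $bv'\NA$ is the closed span of the games $f\circ\nu$ with $f\in bv'$ and $\nu\in\NA^1$. Let $\A_0$ be the span of the products
\begin{equation}\label{eq:product}
v=\prod_{i=1}^m f_i\circ\mu_i,\qquad f_1,\dots,f_m\in bv',\quad \mu_1,\dots,\mu_m\in\NA^1\text{ distinct}.
\end{equation}
Since $bv'$ is closed under multiplication, $\A_0$ is an algebra. Its closure is $\A$.

A \emph{threshold} is a pair $a=(q,\pm)$ with \emph{quota} $q\in(0,1)$. The sign records how a tie is resolved: $u^{(q,-)}(x)=\id_{\{x\ge q\}}$ and $u^{(q,+)}(x)=\id_{\{x>q\}}$. Every $f\in bv'$ decomposes as
\[
f=f^{\rm c}+\sum_a f[a]\,u^a,\qquad f[(q,-)]=f(q)-f(q-),\quad f[(q,+)]=f(q+)-f(q),
\]
with $f^{\rm c}$ continuous. A \emph{house} is a pair $h=(\nu,a)$ with $\nu\in\NA^1$, and $u_h=u^a\circ\nu$ is its weighted majority game.

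The \emph{Cauchy process} is the family of random variables $(X(\rho))_{\rho\in\NA}$ that is almost surely (a.s.) linear in $\rho$ and satisfies
\[
\E\big[e^{\mathrm iX(\rho)}\big]=e^{-\|\rho\|}.
\]
Thus $X(\nu)$ is standard Cauchy for $\nu\in\NA^1$, mutually singular measures give independent variables, and $X(\mu)\ne X(\nu)$ a.s.\ if $\mu\ne\nu$. For $\nu\in\NA^1$, the process $t\mapsto X(\nu|_{[0,t]})$ is a time-changed symmetric L\'evy process without Gaussian part. Let $J=(J_1,J_2,\dots)$ be its jumps, in decreasing order of absolute value, and let $U=(U_1,U_2,\dots)$ be their locations. We call $(J,U)$ the \emph{jumps of $X$ relative to $\nu$}. The $J_k$ form a Poisson process with intensity $\mathrm dx/(\pi x^2)$, the $U_k$ are i.i.d.\ with law $\nu$ and independent of $J$, and
\[
X(g\nu)=\sum_{k\ge1}J_k\,g(U_k)\quad\text{a.s.\ for each bounded Borel function }g.
\]

A \emph{pivot rule} is a sequence $p=(p_0,p_1,\dots)$ of non-negative measurable functions of $J$ with sum $1$. Rules that agree a.s.\ are identified. For each $\nu\in\NA^1$, a pivot rule gives the random probability measure
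\begin{equation}\label{eq:pivot}
\pi^p_\nu=p_0(J)\,\nu+\sum_{k\ge1}p_k(J)\,\delta_{U_k}.
\end{equation}
Note that $\E[\pi^p_\nu\mid J]=\nu$. Here are three examples.
\begin{enumerate}
\item[(i)] The \emph{proportional rule} has $p_0=1$.
\item[(ii)] The \emph{largest jump rule} has $p_k=1$ if $J_k$ is the largest positive jump.
\item[(iii)] The \emph{quadratic rule} has $p_k=J_k^2/\sum_lJ_l^2$ for $k\ge1$.
\end{enumerate}

These objects have a simple interpretation. A coalition grows so that at time $t$ its weight under $\nu$ is $t+\varepsilon X(\nu)$, with $\varepsilon$ very small. Among houses with the same quota, the one with the smallest $X(\nu)$ is won last. The credit for winning it goes to a voter drawn from $\pi^p_\nu$.

\subsection{An Example with Two Houses}\label{sec:example}

A country has two regions of equal size, $R$ and $R^c$, with population measures $\alpha\in\NA^1(R)$ and $\beta\in\NA^1(R^c)$. Let $\nu=(\alpha+\beta)/2$. A proposal needs a national majority and a majority in $R$, so that
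\[
v(S)=\id_{\{\nu(S)>1/2\}}\,\id_{\{\alpha(S)>1/2\}}.
\]
Voters in $R^c$ can be pivotal only in the national house. The scheme above therefore pays them $\E[\id_{\{X(\alpha)>X(\nu)\}}\pi^p_\nu(R^c)]$. Under the proportional rule this is $1/4$, which is the Mertens value.

Now take the largest jump rule. We have $X(\alpha)-X(\nu)=\sum_k\epsilon_kJ_k$, where $\epsilon_k=1$ if $U_k\in R$ and $\epsilon_k=-1$ otherwise. Let $J_*$ be the largest positive jump, and let $W$ be the sum of the terms belonging to the other jumps. The payoff to $R^c$ is
\[
\frac12\,\p(W>J_*)=\frac14\,\p(|W|>J_*)<\frac14 .
\]
The equality holds because $W$ is symmetric given $J$. For the strict inequality, suppose that $J_1>0$. With positive conditional probability, the first terms of $W$ alternate in sign and the remaining tail is small, and then $|W|<J_1=J_*$.

We will see that both payoffs come from values defined on all of $\A$.

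\section{Four Axioms for a Value}\label{sec:axioms}

Let $Q$ be a linear subspace of $\BV$ that is invariant under automorphisms. Following \citet{AS74}, a map $\varphi:Q\to\FA$ is a \emph{value} if it satisfies the four axioms below. The number $\varphi v(S)$ is the payoff to the coalition $S$.

\begin{axiom}{LI}{Linearity}
The map $\varphi$ is linear.
\end{axiom}

\begin{axiom}{EF}{Efficiency}
The worth of the grand coalition is distributed in full. That is, $\varphi v(I)=v(I)$ for $v\in Q$.
\end{axiom}

\begin{axiom}{PO}{Positivity}
If $v\in Q$ is monotone, then $\varphi v\ge0$.
\end{axiom}

On $\A$, these three axioms allow us to speak of a random order in which the houses are won. The law of the order is restricted by the last axiom.

\begin{axiom}{SY}{Symmetry}
Payoffs do not depend on the names of the players. That is, $\varphi(\theta_*v)=\theta_*(\varphi v)$ for $v\in Q$ and every automorphism $\theta$.
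\end{axiom}

Axiom SY is much stronger than its finite counterpart. Any two lists of $m$ mutually singular measures in $\NA^1$ are related by an automorphism. In particular, merging two disjoint electorates produces an electorate that cannot be told apart from either of them. The Cauchy law appears because the average of independent copies of a Cauchy variable has the law of a single copy.

\section{An Axiomatic Characterization of All Values}\label{sec:main}

Let $\pp=(p^a)_a$ be a family of pivot rules, one for each threshold $a$. No regularity in $a$ is required. For a house $h=(\nu,a)$, write $\pi^{\pp}_h=\pi^{p^a}_\nu$. For $f\in bv'$, let $f(q;x)$ be $f(q+)$ if $x>0$ and $f(q-)$ if $x<0$. For the product \eqref{eq:product}, consider the formula
\begin{equation}\label{eq:main}
\varphi^{\pp}v=\sum_{i=1}^m\bigg(\int_0^1\prod_{j\ne i}f_j\dd f_i^{\rm c}\bigg)\mu_i
+\sum_{i=1}^m\sum_{a=(q,\pm)}f_i[a]\;\E\bigg[\prod_{j\ne i}f_j\big(q;X(\mu_j)-X(\mu_i)\big)\,\pi^{\pp}_{(\mu_i,a)}\bigg].
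\end{equation}
The first sum is the diagonal formula of Aumann and Shapley. The second sum distributes the discontinuities by the scheme of Section \ref{sec:notation}.

\begin{theorem}\label{th:main}
For each family $\pp$ of pivot rules, \eqref{eq:main} defines a continuous linear map $\varphi^{\pp}:\A\to\FA$. A map $\varphi:\A\to\FA$ satisfies Axioms LI, EF, PO and SY if and only if $\varphi=\varphi^{\pp}$ for some $\pp$. The family $\pp$ is uniquely determined by $\varphi$.
\end{theorem}

For houses $h_i=(\nu_i,a)$ with distinct measures, the formula reads
\[
\varphi^{\pp}(u_{h_1}\cdots u_{h_m})=\sum_{i=1}^m\E\Big[\id_{\{X(\nu_i)=\min_jX(\nu_j)\}}\,\pi^{\pp}_{h_i}\Big].
\]
The total mass of the $i$-th term does not depend on $\pp$. In this sense all values agree on the power of each house. They differ in how it is divided among the voters of that house.

The first assertion and the ``if'' part of Theorem \ref{th:main} follow from the more general Theorem \ref{th:ext}. The difficulty in the ``only if'' part is that a voter may belong to several houses, so the contribution of one house cannot be read off from $\varphi v$. Nor can we approximate a house by simpler ones, since distinct weighted majority games are at distance at least $1$. We add auxiliary houses, whose voters belong to no other house, and observe the system at the moments when they are won. Symmetry shows that each observation is described by a Cauchy process. Positivity orders the observations, and we deduce that they all involve the \emph{same} Cauchy process. This determines the order of the original houses, however they overlap. The credit for winning a house is then a function of the process, and symmetry forces it to have the form \eqref{eq:pivot}.

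\section{A Further Property and the Mertens Value}\label{sec:other}

Write $\varphi^{\rm M}$ for the value that uses the proportional rule at every threshold. It has the following property.

\begin{property}{EW}{Equal pay for equal weights}
If $v$ is the product \eqref{eq:product} and $\mu_i(S)=\mu_i(S')$ for all $i$, then $\varphi v(S)=\varphi v(S')$.
\end{property}

Property EW holds whenever $\varphi v$ is a linear combination of $\mu_1,\dots,\mu_m$, the property examined by \citet{HN88}. It may look like a consequence of Axiom SY. However, two coalitions with the same weights need not be related by an automorphism that preserves the game.

\begin{theorem}\label{th:mertens}
A value on $\A$ satisfies Property EW if and only if it is $\varphi^{\rm M}$.
\end{theorem}

The values of \citet{M88} and \citet{N01} assign to \eqref{eq:product} a linear combination of its measures, so both restrict to $\varphi^{\rm M}$ on $\A$. The next result shows that disagreement among values requires both overlapping electorates and a common quota.

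\begin{proposition}\label{prop:agree}
All values on $\A$ agree on the product \eqref{eq:product} if $\mu_1,\dots,\mu_m$ are mutually singular, or if no two of $f_1,\dots,f_m$ have a common point of discontinuity.
\end{proposition}

\section{Extension to Vector Measure Games}\label{sec:ext}

Let $\Q$ be the closed span of the games $f\circ\mu\in\BV$, where $\mu$ is a finite vector of measures in $\NA^1$ and $f$ is a function on the range of $\mu$ that is continuous at $0$ and at $\mu(I)$. This is the space of \citet{N01}. Let $\Q_{\rm B}$ be the closed span of those games for which $f$ is also Borel. Then $\A\subseteq\Q_{\rm B}\subseteq\Q$.

\begin{theorem}\label{th:ext}
For each family $\pp$ of pivot rules, there is a value of norm one on $\Q_{\rm B}$ that satisfies \eqref{eq:main}. If $p^{(q,-)}=p^{(q,+)}$ for all $q$, there is such a value on $\Q$.
\end{theorem}

By Theorems \ref{th:main} and \ref{th:ext}, every value on $\A$ has norm one and extends to $\Q_{\rm B}$. Thus the multiplicity of values does not disappear when the domain is enlarged in this way. In particular, there is a value of norm one on $\Q$ that differs from the Mertens and Neyman values on the game of Section \ref{sec:example}.

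\section{Conclusion}

For voting games with one house, the axioms of Aumann and Shapley determine the value. With several houses, they determine the probability that each house is pivotal, and the remaining freedom is a pivot rule for each threshold. The use of the Mertens value to measure power in such systems therefore needs an additional principle, and equal pay for equal weights is sufficient. It remains open to describe all values on $\Q$. Theorem \ref{th:main} gives the form of their restrictions to $\A$.

\appendix

\section{Proofs in Section \ref{sec:main}}

We use two standard facts \citep[see][Theorems 13.6, 15.6 and 17.41]{K95}. Let $I'$ be an uncountable Borel set. First, any two lists of $m$ mutually singular measures in $\NA^1(I')$ are related by an automorphism of $I'$, which we extend by the identity off $I'$. Second, given countably many measures in $\NA$, the set $I'$ contains infinitely many disjoint uncountable Borel sets that are null for all of them. Hence we can always choose new measures singular to those already in use.

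Throughout this appendix, $\varphi$ is a value on $\A$. By Proposition 6.1 of \citet{AS74},
\begin{equation}\label{eq:scalar}
\varphi(f\circ\nu)=f(1)\,\nu\qquad\text{for }f\in bv'\text{ and }\nu\in\NA^1.
\end{equation}

\begin{lemma}\label{lem:cont}
The map $\varphi$ is continuous.
\end{lemma}

\begin{proof}
Each $v\in\A$ is a limit of games built from countably many measures. It therefore has a control measure $\lambda\in\NA^1$, meaning that $v(T)=v(T')$ whenever $\lambda(T\triangle T')=0$. If $\lambda(N)=0$, there are infinitely many disjoint $\lambda$-null sets, each of which can be exchanged with $N$ by an automorphism that fixes all other points. These automorphisms preserve $v$. Since $\varphi v$ is bounded, Axiom SY gives $\varphi v(N)=0$.

Suppose that $\|v_n\|\le2^{-n}$ and $\|\varphi v_n\|\ge n$. By Axiom SY, we may assume that the $v_n$ have control measures carried by disjoint sets $I_n$. Let $v=\sum_nv_n\in\A$. By the first paragraph, $\varphi(v-v_n)$ vanishes on subsets of $I_n$, and $\varphi v_n$ vanishes on subsets of $I_n^c$. Hence $\|\varphi v\|\ge n$ for all $n$, a contradiction.
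\end{proof}

A \emph{step} is a pair of coalitions $(T,T')$ with $T\subseteq T'$. For a game $v$, let $\Delta v(T,T')=v(T')-v(T)$. Let $\mathcal I$ be the space of functions $\psi$ on steps such that $|\psi|\le\Delta w$ for some monotone $w\in\A_0$. Every game in $\A_0$ is a difference of monotone games in $\A_0$. Thus $\Delta v\mapsto\varphi v$ is a positive linear map from a majorizing subspace of $\mathcal I$ into the Dedekind complete lattice $\FA$. By Kantorovich's theorem \citep[Theorem 1.32]{AB06}, such a map has a positive linear extension
\[
L:\mathcal I\to\FA,\qquad L(\Delta v)=\varphi v\quad\text{for }v\in\A_0.
\]
We fix one extension; it need not be symmetric. For a house $h=(\nu,a)$ and any set $E$ of steps, let
\[
P_h(E)=L(\id_E\,\Delta u_h)(I).
\]
By \eqref{eq:scalar}, $0\le L(\id_E\Delta u_h)\le\nu$, and $P_h$ is a finitely additive probability.

Let $g$ be a polynomial in games $f\circ\mu$ with $\mu(S)=0$. Then $|\Delta g|$ is bounded by a sum of increments of monotone games of this form. Since $\Delta(u_hg)=g(T)\Delta u_h+u_h(T')\Delta g$, we get from \eqref{eq:scalar} that
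\begin{equation}\label{eq:visible}
\varphi(u_hg)(S)=L\big(g(T)\,\Delta u_h\big)(S).
\end{equation}

\begin{lemma}\label{lem:order}
For each countable set $\mathcal H$ of houses, there is a random total preorder $\preceq$ on $\mathcal H$ with the following property. For each $h\in\mathcal H$, the family $(\id_{\{h'\prec h\}},\id_{\{h'\preceq h\}})_{h'\in\mathcal H}$ has the same finite-dimensional laws as $(u_{h'}(T),u_{h'}(T'))_{h'\in\mathcal H}$ under $P_h$. Houses with mutually singular measures are a.s.\ not tied.
\end{lemma}

\begin{proof}
Suppose first that $\mathcal H$ is finite, and let $W(T)=\{h\in\mathcal H:u_h(T)=1\}$. For $A\subsetneq B\subseteq\mathcal H$, put
\[
c(A,B)=L\big(\id_{\{W(T)=A,\,W(T')=B\}}\big)(I).
\]
For $A\ne\varnothing$, the game $\id_{\{W(\cdot)=A\}}$ belongs to $\A_0$, and Axiom EF gives
\[
\sum_{B\subsetneq A}c(B,A)-\sum_{B\supsetneq A}c(A,B)=\id_{\{A=\mathcal H\}}.
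\]
Thus $c$ is a unit flow from $\varnothing$ to $\mathcal H$ in an acyclic graph. So there is a random increasing path from $\varnothing$ to $\mathcal H$ that uses each edge $(A,B)$ with probability $c(A,B)$. Order the houses by the time at which they enter this path. The house $h$ enters through exactly one edge, and $c(A,B)=P_h(W(T)=A,W(T')=B)$ for $h\in B\setminus A$. This proves the finite case. The countable case follows by taking a weak limit along finite subsets, since the space of relations on $\mathcal H$ is compact and metrizable.

Finally, $L(\Delta u_h\Delta u_{h'})$ is bounded by the measures of both houses. It vanishes if they are mutually singular.
\end{proof}

The next lemma describes the system at the moment when an auxiliary house is won.

\begin{lemma}\label{lem:outside}
Let $h=(\tau,(q,+))$, and let $I'$ be an uncountable Borel set with $\tau(I')=0$. For $\rho\in\NA(I')$, write $z(\rho)=\rho(T)-q\rho(I)$.
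\begin{enumerate}
\item[\rm(a)] $P_h(|z(\nu)|>\eta)=0$ for all $\nu\in\NA^1(I')$ and $\eta>0$.
\item[\rm(b)] For each non-empty countable set $\mathcal N\subseteq\NA^1(I')$, there is a random variable $B$, independent of $X$, such that $(\sgn z(\nu))_{\nu\in\mathcal N}$ under $P_h$ has the same finite-dimensional laws as $(\sgn(B+X(\nu)))_{\nu\in\mathcal N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=P_h$ and $S=I\setminus I'$. By \eqref{eq:visible}, $\int g(T)\dd P=\varphi(u_hg)(S)$ for each polynomial $g$ in games $f\circ\nu$ with $\nu\in\NA^1(I')$. By Axiom SY, these integrals are invariant under automorphisms of $I'$. This covers polynomials in the variables $z(\nu)$, $\nu\in\NA^1(I')$, and functions of finitely many of their signs.

Let $\nu_1,\dots,\nu_N\in\NA^1(I')$ be mutually singular, and let $u_j=u^{(q,+)}\circ\nu_j$. The games $u_h\prod_ju_j$ and $1-(1-u_h)\prod_j(1-u_j)$ are symmetric in $N+1$ disjoint electorates, so each pays $1/(N+1)$ to $S$. The second differs from $u_h\prod_j(1-u_j)$ by a game that pays nothing to $S$. Hence
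\begin{equation}\label{eq:rank}
P\big(z(\nu_j)>0\text{ for all }j\big)=P\big(z(\nu_j)\le0\text{ for all }j\big)=\frac1{N+1}.
\end{equation}

(a) The number $d=\int(z(\nu_1)-z(\nu_2))^2\dd P$ is the same for all mutually singular pairs. For the pair $(\nu_1+\nu_2)/2$ and $(\nu_3+\nu_4)/2$, expanding the square gives $d/2$. Thus $d=0$. Taking $\nu_1=\nu$, we obtain $P(z(\nu)>\eta)\le P(z(\nu_j)>0\text{ for all }j\le N)$ for every $N$, and similarly for $P(z(\nu)<-\eta)$. Now use \eqref{eq:rank}.

(b) We proceed in three steps.

\emph{Step 1: the variables $z(\nu)$ have comparable sizes.} We claim that
\begin{equation}\label{eq:tight}
\lim_{K\to\infty}P\big(|z(\nu)|<K|z(\nu')|\big)=1\qquad\text{for all }\nu,\nu'\in\NA^1(I').
\end{equation}
For mutually singular $\nu$ and $\nu'$, let $E_K(\nu,\nu')=\{z(\nu')\,z(\nu+K\nu')\le0\}$. This event occurs exactly when $z(\nu')=0$, or when $z(\nu)$ and $z(\nu')$ have opposite signs and $|z(\nu)|\ge K|z(\nu')|$. It is determined by signs, so its probability $e_K$ does not depend on the pair.

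Choose probability vectors $w^1,\dots,w^M\in\R^N$, any $N$ of which are linearly independent. There is $c>0$ such that, for each $y\in\R^N$, the inequality $|w^l\cdot y|\ge c\max_j|y_j|$ fails for fewer than $N$ indices $l$. Take mutually singular $\nu_0,\dots,\nu_N$, and consider the $(N+1)M$ pairs formed by $\nu_i$ and the $w^l$-mixture of $(\nu_j)_{j\ne i}$. Suppose that the $z(\nu_j)$ are not all zero and that $K>1/c$. For all but at most one $i$, deleting $\nu_i$ does not change $\max_j|z(\nu_j)|$, and then $E_K$ occurs for fewer than $N$ indices $l$. Averaging over the pairs and using \eqref{eq:rank} gives
\[
e_K\le\frac1{N+2}+\frac1{N+1}+\frac NM.
\]
Hence $e_K\to0$.

For general $\nu$ and $\nu'$, take mutually singular $\nu_1,\dots,\nu_N$ that are singular to both. Discard the two events in \eqref{eq:rank} and the events $E_K$ for all singular pairs among these $N+2$ measures. On the remaining set, all the variables are non-zero, the $z(\nu_j)$ take both signs, and two variables of opposite signs that belong to singular measures are within a factor $K$ in absolute value. Thus $|z(\nu)|<K^3|z(\nu')|$ for $K>1$. Letting $K\to\infty$ and then $N\to\infty$ proves \eqref{eq:tight}.

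\emph{Step 2: an invariant linear process.} Choose an uncountable Borel set $I_*\subseteq I'$ that is null for all members of $\mathcal N$, and choose $\nu_*\in\NA^1(I_*)$. Let $I''=I'\setminus I_*$. By \eqref{eq:tight}, the ratios $z(\rho)/|z(\nu_*)|$, $\rho\in\NA(I'')$, are tight under $P$. Integration of bounded continuous functions therefore defines consistent Borel probability measures on finite-dimensional spaces. Let $(\xi(\rho))_{\rho\in\NA(I'')}$ be a process with these laws. It is a.s.\ linear. By \eqref{eq:tight} again, $\xi(\nu)\ne0$ a.s.\ for $\nu\in\NA^1(I'')$, so the signs of these variables have the same joint laws as the signs of the $z(\nu)$.

We show that the law of $\xi$ is invariant under each automorphism $\theta$ of $I''$. Let $G$ be a bounded continuous function of
\[
y=\big(z(\nu_*),z(\mu_1),\dots,z(\mu_n)\big)/|z(\nu_*)|,\qquad \mu_j\in\NA^1(I'').
\]
By adding coordinates, we may assume that $N$ of the $\mu_j$ are mutually singular. Let $C_\delta$ be the compact set of vectors that have coordinates of both signs and satisfy $|y_0|=1$ and $\delta\le|y_j|\le1/\delta$ for all $j$. For small $\delta$, \eqref{eq:rank} and \eqref{eq:tight} give $P(y\in C_\delta)\ge1-3/N$. The same holds with $\theta_*\mu_j$ in place of $\mu_j$.

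If $y\ne y'$ belong to $C_\delta$, then $(w\cdot y)(w\cdot y')<0$ for some probability vector $w$. This is clear if $y'=-y$. Otherwise, take a strictly positive $w$ with $w\cdot y=0\ne w\cdot y'$ and perturb it. By compactness, finitely many vectors $w$ separate in this way all pairs in $C_\delta$ with $|G(y)-G(y')|\ge\eta$. Hence, on $C_\delta$, the function $G$ is within $\eta$ of a function of finitely many signs $\sgn(w\cdot y)$ that is bounded by $\sup|G|$. The integral of the latter function is invariant under $\theta$. Letting $\eta\to0$ and $N\to\infty$ proves the invariance of $\xi$.

\emph{Step 3: the Cauchy law.} For a mutually singular sequence $(\nu_j)$ in $\NA^1(I'')$, the sequence $(\xi(\nu_j))$ is exchangeable. By de Finetti's theorem, it is conditionally i.i.d.\ given its limiting empirical law $\Lambda$. Two such sequences that are singular to each other have the same $\Lambda$, because their union is exchangeable. Any two sequences are singular to a third, so $\Lambda$ does not depend on the sequence.

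Now merge the $\nu_j$ in consecutive blocks of $n$, with equal weights. The merged sequence is again mutually singular. Hence the characteristic function of $\Lambda$ a.s.\ satisfies $\widehat\Lambda(t)=\widehat\Lambda(t/n)^n$ for all $n$ and $t$. It follows that $\widehat\Lambda(t)=\exp(\mathrm ibt-s|t|)$ for random $b\in\R$ and $s\ge0$. The Jordan decomposition of $\rho\in\NA(I'')$ gives
\[
\E\big[e^{\mathrm i\xi(\rho)}\mid b,s\big]=\exp\big(\mathrm ib\rho(I)-s\|\rho\|\big).
\]
By linearity, $\xi$ has the law of $\rho\mapsto b\rho(I)+sX(\rho)$, with $(b,s)$ independent of $X$. On $\{s=0\}$ all the $\xi(\nu_j)$ are equal, so $s>0$ a.s.\ by \eqref{eq:rank}. Take $B=b/s$.
\end{proof}

\begin{lemma}\label{lem:cauchy}
Let $h=(\nu,a)$ be any house, with quota $q$.
\begin{enumerate}
\item[\rm(a)] $P_h\big(q-\eta<\mu(T)\le\mu(T')<q+\eta\big)=1$ for all $\mu\in\NA^1$ and $\eta>0$.
\item[\rm(b)] Let $\mu_1,\dots,\mu_m\in\NA^1\setminus\{\nu\}$. With $P_h$-probability one, for each $j$ either $\mu_j(T)>q$ or $\mu_j(T')<q$. The law of $(\id_{\{\mu_j(T)>q\}})_j$ under $P_h$ is that of $(\id_{\{X(\mu_j)>X(\nu)\}})_j$.
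\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h_1$ and $h_2$ be houses with quotas $q_1<q_2$. Take $h_0=(\tau,(r,+))$ with $q_1<r<q_2$ and with $\tau$ singular to both of their measures. Lemmas \ref{lem:order} and \ref{lem:outside}(a) give $h_1\prec h_0\preceq h_2$ a.s. Hence $P_{h_2}(u_{h_1}(T)=1)=1$ and $P_{h_1}(u_{h_2}(T')=0)=1$, which implies (a).

(b) Put $\mu_0=\nu$. Choose mutually singular $\sigma_1,\sigma_2,\dots,\tau_1,\tau_2,\dots$ in $\NA^1$ that are singular to all the $\mu_j$. Let $\mathcal B$ consist of all the $\mu_j$, $\sigma_l$ and $\tau_i$. For each $\mu\in\mathcal B$ and $M\ge1$, write $\mu=M^{-1}\sum_{r=1}^M\mu^{M,r}$ with mutually singular pieces $\mu^{M,r}\in\NA^1$. Let $\mathcal N$ be the set of rational convex combinations of all these pieces, and let $\mathcal N_i$ consist of those that use no piece of $\tau_i$. Apply Lemma \ref{lem:order} to the houses with quota $q$ and measure in $\mathcal N$, and put $h_i=(\tau_i,(q,+))$.

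By Lemma \ref{lem:outside}(b), we can enlarge the probability space so that it carries, for each $i$, a Cauchy process $X_i$ on $\mathcal N_i$ and a variable $B_i$ independent of $X_i$ with the following property. Writing $Y_i=B_i+X_i$, we have, for $\mu\in\mathcal N_i$,
\begin{equation}\label{eq:snapshot}
(\mu,(q,\pm))\prec h_i\ \text{ if }Y_i(\mu)>0,\qquad (\mu,(q,\pm))\succ h_i\ \text{ if }Y_i(\mu)<0.
\end{equation}
Almost surely, $Y_i$ never vanishes on $\mathcal N_i$ and preserves rational convex combinations. At this point nothing is known about the dependence between different $X_i$. We claim that
\begin{equation}\label{eq:same}
X_i(\mu)=X_j(\mu)\quad\text{a.s.\ for }i\ne j\text{ and }\mu\in\mathcal B\setminus\{\tau_i,\tau_j\}.
\end{equation}

Work on the event $h_i\prec h_j$. On $\mathcal N_i\cap\mathcal N_j$, positivity of $Y_i$ implies positivity of $Y_j$. If $Y_i(\mu)>0>Y_i(\mu')$, apply this to rational mixtures of $\mu$ and $\mu'$ along which $Y_i$ decreases to $0$. We get
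\[
Y_j(\mu)/Y_i(\mu)\ge Y_j(\mu')/Y_i(\mu').
\]
Let $c$ be the supremum of the right-hand side over all such $\mu'$. It is finite because $Y_i(\sigma_l)>0$ for some $l$, and positive because $Y_j(\sigma_l)<0$ for some $l$. Thus $Y_j\ge cY_i$ on $\mathcal N_i\cap\mathcal N_j$. Comparing the limiting empirical quantiles along $(\sigma_l)$ gives $B_j+x\ge c(B_i+x)$ for all $x\in\R$. Hence $c=1$.

Let $[y]_K=\max(-K,\min(y,K))$. Since $Y_j\ge Y_i$, for $\mu$ as in \eqref{eq:same} we have
\[
Y_j(\mu)-Y_i(\mu)\ge\frac1M\sum_{r=1}^M\Big([Y_j(\mu^{M,r})]_K-[Y_i(\mu^{M,r})]_K\Big).
\]
As $M\to\infty$, the empirical laws of $(X_i(\mu^{M,r}))_r$ and $(X_j(\mu^{M,r}))_r$ converge a.s.\ to the standard Cauchy law, by Hoeffding's inequality and the Borel--Cantelli lemma. So the right-hand side tends to $\gamma_K(B_j)-\gamma_K(B_i)$, where $\gamma_K(b)$ is the mean of $[b+C]_K$ for a standard Cauchy variable $C$. Since $\gamma_K(0)=0$ and $\gamma_K'(b)=\p(|b+C|<K)$, we have $\gamma_K(b)\to b$ as $K\to\infty$. Therefore $X_j(\mu)\ge X_i(\mu)$ on the event $h_i\prec h_j$.

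The same holds with $i$ and $j$ exchanged. Moreover, $h_i\prec h_j$ is equivalent to $Y_j(\tau_i)>0$, and also to $Y_i(\tau_j)<0$. Hence
\[
|\arctan X_j(\mu)-\arctan X_i(\mu)|=\arctan X_j(\mu)\,\sgn Y_j(\tau_i)+\arctan X_i(\mu)\,\sgn Y_i(\tau_j).
\]
Since $\mu$ is singular to $\tau_i$, the symmetric variable $X_j(\mu)$ is independent of $Y_j(\tau_i)$. So the first term on the right has mean zero, and likewise the second. This proves \eqref{eq:same}.

For $\mu\in\mathcal B$, let $X'(\mu)$ be the common value of the $X_i(\mu)$. Using $X_1$, we see that $(X'(\mu_j))_j$ has the law of $(X(\mu_j))_j$ and that the numbers $X'(\tau_i)$ are a.s.\ dense in $\R$. Suppose that $X'(\mu_j)>X'(\mu_l)$. Choose three indices $i_1,i_2,i_3$ for which $X'(\tau_i)$ lies between these two numbers, labelled so that $h_{i_1}\prec h_{i_2}\prec h_{i_3}$. By \eqref{eq:snapshot}, $Y_{i_2}(\tau_{i_1})>0>Y_{i_2}(\tau_{i_3})$, and hence $Y_{i_2}(\mu_j)>0>Y_{i_2}(\mu_l)$. So both houses with measure $\mu_j$ come before $h_{i_2}$, and both houses with measure $\mu_l$ come after it. Part (b) now follows from Lemma \ref{lem:order}.
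\end{proof}

We next identify the voter who receives the credit. Fix a house $h=(\nu,a)$ with quota $q$, and write $D_\mu=\{X(\mu)>X(\nu)\}$ for $\mu\in\NA^1\setminus\{\nu\}$. If $D$ is a Boolean combination of such events, let $\widehat D$ be the same combination of the sets of steps $\{\mu(T)>q\}$. By Lemma \ref{lem:cauchy}(b),
\[
0\le L(\id_{\widehat D}\,\Delta u_h)(S)\le P_h(\widehat D)=\p(D).
\]
So $D\mapsto L(\id_{\widehat D}\Delta u_h)(S)$ is well defined, additive and dominated by $\p$. By the Radon--Nikodym theorem, there are $\sigma(X)$-measurable variables $\pi_h(S)\in[0,1]$, a.s.\ additive in $S$ and with $\E[\pi_h(S)]=\nu(S)$, such that
\begin{equation}\label{eq:density}
L(\id_{\widehat D}\,\Delta u_h)(S)=\E[\id_D\,\pi_h(S)].
\end{equation}
In particular, \eqref{eq:visible} gives
\begin{equation}\label{eq:kernel}
\varphi\Big(u_h\prod_{j=1}^m u^{(q,+)}\circ\mu_j\Big)(S)=\E\Big[\pi_h(S)\prod_{j=1}^m\id_{D_{\mu_j}}\Big]\quad\text{if }\mu_1(S)=\dots=\mu_m(S)=0<\nu(S).
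\end{equation}

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[\rm(a)] Up to null sets, $(\pi_h(S))_S$ is the only additive family of $\sigma(X)$-measurable $[0,1]$-valued variables that has mean $\nu$ and satisfies \eqref{eq:kernel}.
\item[\rm(b)] For each threshold $a$, there is a pivot rule $p^a$ such that $\pi_{(\nu,a)}=\pi^{p^a}_\nu$ for all $\nu\in\NA^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All $\sigma$-fields below are completed.

(a) For $0<\nu(S)<1$, let $\mathcal F_S$ be generated by the events $D_\mu$ with $\mu\in\NA^1(S^c)$. Equation \eqref{eq:kernel} determines $\E[\pi_h(S)\mid\mathcal F_S]$.

We check that $X(\nu)$ and all $X(\mu)$ with $\mu\in\NA^1(S^c)$ are $\mathcal F_S$-measurable. Take mutually singular $\sigma_l\in\NA^1(S^c)$ that are singular to $\nu$. The frequency of the events $D_{\sigma_l}$ determines $X(\nu)$. Put $Y(\mu)=X(\mu)-X(\nu)$. The signs of $Y$ on rational mixtures of $\mu$ and $\mu'$ determine $Y(\mu)/Y(\mu')$ whenever this ratio is negative. Since the $Y(\sigma_l)$ take both signs, all ratios $Y(\mu)/|Y(\sigma_1)|$ are $\mathcal F_S$-measurable. The limiting interquartile range of the sequence $Y(\sigma_l)/|Y(\sigma_1)|$ is $2/|Y(\sigma_1)|$. This recovers $Y(\mu)$, and hence $X(\mu)$.

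Now let $\Pi$ be a finite partition of $I$ into sets of positive $\nu$-measure that refines $\{S,S^c\}$. Let $N$ be a $\nu$-null set. Let $G$ be a bounded function of the variables $X(\nu|_A)$, $A\in\Pi$, and of finitely many $X(\rho)$ with $\rho\in\NA(N)$. Since $X(\nu|_A)=X(\nu)-X(\nu|_{A^c})$, the variable $G$ is $\mathcal F_{A\setminus N}$-measurable for \emph{every} $A\in\Pi$. Hence
\[
\E[G\,\pi_h(S)]=\sum_{A\in\Pi,\,A\subseteq S}\E[G\,\pi_h(A\setminus N)]
\]
is determined by \eqref{eq:kernel}. Such variables $G$ are dense in $L^1(\sigma(X))$, by the Lebesgue decomposition and the continuity of $X$ in probability. The cases $\nu(S)\in\{0,1\}$ are trivial.

(b) For an automorphism $\theta$, let $X^\theta(\rho)=X(\theta_*\rho)$ and $\theta_*h=(\theta_*\nu,a)$. Then $X^\theta$ is a Cauchy process that generates $\sigma(X)$. Write $\pi_{\theta_*h}(\theta^{-1}S)=F_S(X^\theta)$. By Axiom SY, the family $(F_S(X))_S$ satisfies \eqref{eq:kernel} for $h$. So (a) shows that
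\begin{equation}\label{eq:equiv}
\big(X^\theta,\pi_{\theta_*h}(\theta^{-1}S)\big)\ \text{ has the same law as }\ \big(X,\pi_h(S)\big).
\end{equation}
The random measures \eqref{eq:pivot} also satisfy \eqref{eq:equiv}. Indeed, if $(J,U)$ are the jumps of $X$ relative to $\theta_*\nu$, then $(J,\theta U)$ are the jumps of $X^\theta$ relative to $\nu$. It therefore suffices to treat the case in which $\nu$ is Lebesgue measure.

Let $W$ be a finite vector of variables $X(\rho)$, with the measures $\rho$ carried by a $\nu$-null set $N$. Exchanging $N$ with disjoint null sets produces i.i.d.\ copies $W_1,W_2,\dots$ of $W$. By \eqref{eq:equiv}, for bounded measurable $G$ and $H$,
\[
\E[G(J,U)H(W)\pi_h(S)]=\E[G(J,U)H(W_l)\pi_h(S)].
\]
Averaging over $l$ shows that this equals $\E[H(W)]\,\E[G(J,U)\pi_h(S)]$. The vectors $W$ are independent of $(J,U)$ and, together with it, generate $\sigma(X)$. So $\pi_h(S)$ is a function of $(J,U)$.

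Since $\pi_h$ is additive and has mean $\nu$, it has a version that is a random probability measure. To obtain it, use the distribution function at rational points, and then approximate $S$ in $\nu$-measure by finite unions of intervals. Draw a voter $V$ from $\pi_h$. Let $K=k$ if $V=U_k$, and let $K=0$ if there is no such $k$. By \eqref{eq:equiv}, $(J,\theta U,\theta V)$ has the law of $(J,U,V)$ whenever $\theta$ preserves $\nu$.

Consider a finite measure on $I^m$ that has non-atomic marginals, gives no mass to the sets $\{x_i=x_j\}$, and is invariant under simultaneous permutations of dyadic intervals in all coordinates. At each dyadic level it gives equal mass to all products of $m$ distinct intervals, and the mass of the other products tends to zero. So it is a multiple of Lebesgue measure. Apply this, for each Borel set $E$, to the law of $(U_1,\dots,U_m)$ on $\{J\in E,K=k\}$ and to the law of $(U_1,\dots,U_m,V)$ on $\{J\in E,K=0\}$. We find that $U$ is independent of $(J,K)$ and that, given $K=0$, the voter $V$ has law $\nu$ and is independent of $(J,U)$. Thus $\pi_h(S)=\p(V\in S\mid J,U)$ has the form \eqref{eq:pivot}, with $p_k(J)=\p(K=k\mid J)$.
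\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The existence of $\varphi^{\pp}$ and the ``if'' part follow by restricting the value of Theorem \ref{th:ext} to $\A$. The proof of that theorem, in Appendix \ref{app:ext}, does not rely on the present one.

Conversely, let $\varphi$ be a value, and let $\pp$ be given by Lemma \ref{lem:kernel}(b). By Lemma \ref{lem:cont}, it suffices to verify \eqref{eq:main} for a product \eqref{eq:product}. By multilinearity, we may assume that the $f_i$ are non-decreasing. We have
\[
\varphi v=\sum_{i=1}^mL\big(G_i\,\Delta(f_i\circ\mu_i)\big),\qquad G_i=\prod_{j<i}f_j(\mu_j(T'))\prod_{j>i}f_j(\mu_j(T)).
\]
As $G_i$ is bounded, \eqref{eq:scalar} allows us to expand $f_i=f_i^{\rm c}+\sum_af_i[a]u^a$ inside $L$.

Consider a house $h=(\mu_i,a)$ with quota $q$. By Lemma \ref{lem:cauchy}, for each $\eta>0$ the following holds with $P_h$-probability one: for every $j\ne i$, the numbers $\mu_j(T)$ and $\mu_j(T')$ both lie in $(q,q+\eta)$ or both lie in $(q-\eta,q)$. Letting $\eta\to0$ and using \eqref{eq:density}, we see that $L(G_i\Delta u_h)$ is the expectation in \eqref{eq:main}.

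For the continuous part, let $f\in bv'$ be non-decreasing, and constant on $[0,\alpha]$ and on $[\beta,1]$. We claim that, for $\mu,\nu\in\NA^1$ and $\eta>0$,
\begin{equation}\label{eq:local}
L\big(\id_{\{\nu(T')>\beta+\eta\}}\Delta(f\circ\mu)\big)=0=L\big(\id_{\{\nu(T)<\alpha-\eta\}}\Delta(f\circ\mu)\big).
\end{equation}
For the first equality, we may assume that $\beta+\eta<1$. Let $h=(\nu,(\beta+\eta,+))$ and $w=(f(1)-f\circ\mu)u_h$. Then $w(I)=0$ and
\[
\Delta w=\big(f(1)-f(\mu(T))\big)\Delta u_h-u_h(T')\,\Delta(f\circ\mu).
\]
The map $L$ vanishes on the first term, by Lemma \ref{lem:cauchy}(a). By Axiom EF, the non-negative measure $L(u_h(T')\Delta(f\circ\mu))$ has total mass zero. For the second equality, argue in the same way with $h=(\nu,(\alpha-\eta,+))$ and $w=(f\circ\mu)(1-u_h)$, for which
\[
\Delta w=(1-u_h(T))\,\Delta(f\circ\mu)-f(\mu(T'))\,\Delta u_h.
\]

Now split $f_i^{\rm c}$ into its increments over the intervals $[\alpha,\beta]$ of a finite partition of $[0,1]$. By \eqref{eq:scalar} and \eqref{eq:local}, the contribution of $[\alpha,\beta]$ lies between $\prod_{j\ne i}f_j(\alpha-)$ and $\prod_{j\ne i}f_j(\beta+)$ times the measure $(f_i^{\rm c}(\beta)-f_i^{\rm c}(\alpha))\mu_i$. Refining the partition gives the integral in \eqref{eq:main}. Thus $\varphi=\varphi^{\pp}$.

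Finally, suppose that $\varphi=\varphi^{\pp'}$ for another family $\pp'$. By \eqref{eq:main}, the measures $\pi_h^{\pp'}$ satisfy \eqref{eq:kernel}. Lemma \ref{lem:kernel}(a) gives $\pi^{\pp'}_h=\pi^{\pp}_h$ a.s., and comparing atoms gives $\pp'=\pp$.
\end{proof}

\section{Proofs in Section \ref{sec:other}}

\begin{proof}[Proof of Theorem \ref{th:mertens}]
By \eqref{eq:main}, $\varphi^{\rm M}$ satisfies Property EW. Conversely, suppose that $\varphi^{\pp}$ satisfies it. Fix a threshold $a$, and write $p=p^a$, $u_\nu=u^a\circ\nu$ and $\pi_\nu=\pi_\nu^p$. Suppose that a game is a polynomial in finitely many $u_\nu$. By \eqref{eq:main} and linearity, its value is $\sum_\nu\E[G_\nu\pi_\nu]$. Here $G_\nu$ is the change in the polynomial when $u_\nu$ goes from $0$ to $1$, with each other $u_{\nu'}$ set equal to $\id_{\{X(\nu')>X(\nu)\}}$.

\emph{Step 1: an identity.} Let $\mu,\rho\in\NA^1$. Let $\sigma,\sigma_1,\sigma_2\in\NA^1$ be mutually singular and singular to $\mu$ and $\rho$. Let $S$ and $S'$ be null for $\sigma,\sigma_1,\sigma_2$, with $\mu(S)=\mu(S')$ and $\rho(S)=\rho(S')$. Let $M$ be the median of the independent standard Cauchy variables $X(\rho),X(\sigma_1),X(\sigma_2)$; it is integrable. Writing $c$ for the standard Cauchy density, we claim that
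\begin{equation}\label{eq:EW}
\E[\Gamma\,\pi_\mu(S)]=\E[\Gamma\,\pi_\mu(S')],\qquad\text{where }\Gamma=|M-X(\mu)|\,c(X(\mu)).
\end{equation}

For $0<t<1/2$, let $w_t$ be the game that requires winning at least two of the three houses with threshold $a$ and measures $\rho_t=t\rho+(1-t)\sigma$ and $t\sigma_i+(1-t)\sigma$, $i=1,2$. By Property EW and linearity, the game $u_\mu(w_t-u_\sigma)^2$ pays the same amount to $S$ and $S'$. Only the terms for $\mu$ and $\rho_t$ contribute to these payoffs.

The coefficient $G_\mu$ is the indicator that $X(\sigma)$ lies between $X(\mu)$ and $(X(\mu)-tM)/(1-t)$. The variable $X(\sigma)$ is independent of $(M,X(\mu),\pi_\mu)$. Integrating it out and dividing by $t$ gives a quantity that is bounded by $1+|M|$ and tends to $\Gamma$ as $t\to0$. Hence
\[
\E[G_\mu\pi_\mu(S)]=t\,\E[\Gamma\pi_\mu(S)]+o(t),
\]
and likewise for $S'$.

The coefficient $G_{\rho_t}$ is bounded by $1$ in absolute value. It vanishes unless $|X(\rho)|\le W$, where $W=\max_i|X(\sigma_i)|$. The part $p_0(J)\rho_t$ of $\pi_{\rho_t}$ contributes equally to $S$ and $S'$. Let $R$ be a $\sigma$-null set that carries $\rho$, and let $(J,U)$ be the jumps relative to $\rho_t$. Then $\rho_t(R)=t$ and $tX(\rho)=\sum_lJ_l\id_R(U_l)$. So the atoms of $\pi_{\rho_t}$ contribute to each of $S$ and $S'$ at most, in absolute value,
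\[
t\sum_{k\ge1}\E\Big[p_k(J)\,\id\Big\{\Big|J_k+\sum_{l\ne k}J_l\id_R(U_l)\Big|\le tW\Big\}\Big].
\]
The inner sum equals $tX(\rho)$ with probability $1-t$, so it tends to $0$ in probability. The law of $J$ does not depend on $t$, and $J_k\ne0$. By dominated convergence in $k$, the whole expression is $o(t)$. This proves \eqref{eq:EW}.

\emph{Step 2: there are no atoms.} Take $\sigma_3\in\NA^1$ such that $\mu,\sigma,\sigma_1,\sigma_2,\sigma_3$ have disjoint carriers, and let $N$ be the carrier of $\sigma_3$. Partition the carrier of $\mu$ into sets $B_1,\dots,B_n$ of measure $1/n$, and put $\rho=(n\mu|_{B_1}+\sigma_3)/2$. Then \eqref{eq:EW} applies to $S=B_1$ and $S'=B_l\cup N$ for each $l\ge2$. Summing over $l$ gives $n\E[\Gamma\pi_\mu(B_1)]=\E[\Gamma]$. With $(J,U)$ now the jumps relative to $\mu$, we obtain for each $k\ge1$ that
\[
\E[p_k(J)\,\Gamma\mid U_k\in B_1]\le\E[\Gamma]\le1+\E|M|.
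\]
The right-hand side does not depend on $n$.

The conditioning does not change the joint law of $J$, $X(\mu)=\sum_lJ_l$ and the $X(\sigma_i)$. Under it,
\[
X(\rho)=\frac n2\Big(J_k+\sum_{l\ne k}J_l\id_{B_1}(U_l)\Big)+\frac12X(\sigma_3),
\]
and the sum over $l\ne k$ tends to $0$ in probability as $n\to\infty$. Thus, with probability tending to one, $M=\max(X(\sigma_1),X(\sigma_2))$ if $J_k>0$, and $M=\min(X(\sigma_1),X(\sigma_2))$ if $J_k<0$. This maximum and minimum are independent of $J$ and are not integrable. By Fatou's lemma, the bound above forces $p_k=0$ a.s. Hence $p^a$ is the proportional rule for every $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:agree}]
Consider a term of \eqref{eq:main} with $f_i[a]\ne0$, and let $(J,U)$ be the jumps relative to $\mu_i$. If the measures are mutually singular, the product inside the expectation is a function of $X(\mu_i)=\sum_kJ_k$ and of variables independent of $(J,U)$. If there is no common discontinuity, the product is constant. In both cases we may replace $\pi^{\pp}_{(\mu_i,a)}$ by its conditional expectation given $J$, which is $\mu_i$.
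\end{proof}

\section{Proofs in Section \ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of Theorem \ref{th:ext}]
Let $v=f\circ\mu\in\BV$, where $f$ is Borel and continuous at $0$ and at $\one=\mu(I)$. Such games form a linear space. We may assume that the components of $\mu=(\mu_1,\dots,\mu_n)$ are linearly independent. Choose a linear map $y\mapsto\chi_y$ from $\R^n$ to the bounded Borel functions such that $\int\chi_y\dd\mu=y$ and $\chi_{\one}=1$. Put $|y|=\sup|\chi_y|$.

By \citet{DWW51}, for Borel functions $0\le\chi^0\le\dots\le\chi^r\le1$ there is an increasing chain of coalitions $T_i$ with $\mu(T_i)=\int\chi^i\dd\mu$. So the variation of $f(\int\chi\dd\mu)$ along any increasing chain of such functions is at most $\|v\|$.

\emph{Step 1: a variation bound.} Fix $0<\delta<1/4$, and let $O=\{t\one+z:\delta<t<1-\delta,\ |z|<\delta/2\}$. For $|z|<\delta/2$, the function $f_z(t)=f(t\one+z)$ has bounded variation on $[\delta/2,1-\delta/2]$.

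Let $h=(\nu_h,(q,\pm))$ be a house with $\nu_h=c\cdot\mu$ for some $c\in\R^n$. The line $t\mapsto t\one+z$ meets the hyperplane $H_h=\{y:c\cdot y=q\}$ at the time $t_h=q-c\cdot z$. If $\delta<t_h<1-\delta$, put
\[
j_h(z)=f_z(t_h)-f_z(t_h-)\ \text{ for the sign }-,\qquad j_h(z)=f_z(t_h+)-f_z(t_h)\ \text{ for the sign }+.
\]
In all other cases, including houses whose measure is not in the span of $\mu$, put $j_h(z)=0$.

A \emph{weight} is a smooth function $g\ge0$ with compact support in $\{|z|<\delta/2\}$. For a weight $g$, define $\omega_g(y)=\int_\delta^{1-\delta}g(y-t\one)\dd t$ and
\begin{align*}
F_g(s)&=\frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}\int g(z)\int_\delta^{1-\delta}f(t\one+z+\varepsilon s)\dd t\dd z=-\int f\,\partial_s\omega_g,\\
A_g(S)&=F_g(\mu(S))-\sum_h\nu_h(S)\int j_h\,g.
\end{align*}
We claim that the series converges absolutely and that
\begin{equation}\label{eq:bound}
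|A_g(S)|+|A_g(S^c)|+\sum_h\int|j_h|\,g\le\|v\|\int g.
\end{equation}

Let $s=\mu(S)$. Take a finite set $\mathcal H$ of houses with measures in the span of $\mu$, a number $\eta>0$, and $0<\varepsilon<\min(\eta,\delta/2)$. For almost every $z$, distinct hyperplanes $H_h$, $h\in\mathcal H$, are met at distinct times. Fix such a $z$ and a grid of mesh $\varepsilon$. For each grid point $t\in(\delta,1-\delta)$ at distance more than $\eta$ from all the $t_h$, take the three functions
\[
t+\chi_z\le t+\chi_z+\varepsilon\id_S\le t+\varepsilon+\chi_z.
\]
Add the functions $t+\chi_z$ for $t$ just below, equal to, and just above each $t_h$. Together these form an increasing chain. Averaging over the position of the grid and integrating against $g$, we get
\[
\int_{O_\eta}\omega_g(y)\,\frac{|f(y+\varepsilon s)-f(y)|+|f(y+\varepsilon\one)-f(y+\varepsilon s)|}{\varepsilon}\dd y+\sum_{h\in\mathcal H}\int|j_h|\,g\le\|v\|\int g,
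\]
where $O_\eta$ is the set of $y\in O$ with $|c\cdot y-q|>\eta$ for every house in $\mathcal H$.

In particular, $\sum_h\int|j_h|g<\infty$. Let $H$ be the union of the countably many $H_h$ with $\int|j_h|g>0$. The case $\mathcal H=\varnothing$ shows that the distributional derivatives $D_sf$ are Radon measures on $O$. Now let $\varepsilon\to0$, using lower semicontinuity of the total variation. Then let $\eta\to0$, and let $\mathcal H$ increase. We obtain
\begin{equation}\label{eq:bound2}
\int_{O\setminus H}\omega_g\,\mathrm d\big(|D_sf|+|D_{\one-s}f|\big)+\sum_h\int|j_h|\,g\le\|v\|\int g.
\end{equation}

It remains to compute $D_sf$ on $H$. By Fubini's theorem along lines parallel to $\one$,
\[
\int\psi\,\omega_g\dd D_{\one}f=\int g(z)\int_{(\delta,1-\delta)}\psi(t\one+z)\dd f_z(t)\dd z
\]
for bounded Borel $\psi$. Hence $\omega_gD_{\one}f$ gives no mass to the intersection of two distinct hyperplanes $H_h$. Its mass on one such hyperplane is the sum of $\int j_hg$ over the two corresponding houses. Next, if $c\cdot e=0$, then $D_ef$ vanishes on $H_h$. To see this, let $\psi$ be smooth with compact support in $O$, and let $\zeta$ be a bump function with $\zeta(0)=1$. Then
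\[
\int\psi(y)\,\zeta\Big(\frac{c\cdot y-q}{\eta}\Big)\dd D_ef(y)=-\int f(y)\,\zeta\Big(\frac{c\cdot y-q}{\eta}\Big)\partial_e\psi(y)\dd y\longrightarrow0\quad\text{as }\eta\to0.
\]
Taking $e=s-\nu_h(S)\one$ gives $D_sf=\nu_h(S)D_{\one}f$ on $H_h$. Therefore $A_g(S)=\int_{O\setminus H}\omega_g\dd D_sf$, and \eqref{eq:bound} follows from \eqref{eq:bound2}.

\emph{Step 2: the value.} The vector $Z=\delta^2(X(\mu_1),\dots,X(\mu_n))$ has a smooth density, because its characteristic function decays exponentially. Choose a weight $\kappa\le1$ that equals $1$ on $\{|z|\le\delta/4\}$. Then $\E[\kappa(Z)]\to1$ as $\delta\to0$. Let $g$ be $\kappa$ times the density of $Z$, and put
\[
\varphi_\delta v(S)=A_g(S)+\sum_h\E\big[\kappa(Z)\,j_h(Z)\,\pi^{\pp}_h(S)\big].
\]
This is additive in $S$, and $\|\varphi_\delta v\|\le\|v\|$ by \eqref{eq:bound}. Moreover,
\[
\varphi_\delta v(I)=F_g(\one)=\E\big[\kappa(Z)\big(f((1-\delta)\one+Z)-f(\delta\one+Z)\big)\big]\longrightarrow v(I).
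\]
Fix a free ultrafilter on the positive integers, and define $\varphi v(S)$ as the limit of $\varphi_{1/N}v(S)$ along it.

We check that this limit does not depend on the choices made. It suffices to compare with a representation $v=f'\circ\mu'$ in which $\mu=B\mu'$ for a matrix $B$, so that $f'=f\circ B$ and $Z=BZ'$. Let $\kappa'$ be its cutoff, and put $\kappa''(z')=\kappa'(z')\kappa(Bz')$. By \eqref{eq:bound} for $f'$, replacing $\kappa'$ by $\kappa''$ changes the result by at most $\|v\|\,\E[\kappa'(Z')-\kappa''(Z')]$.

On the support of $\kappa''$, we have $j_h'(z')=j_h(Bz')$ almost everywhere. This is immediate if $\nu_h$ is in the span of $\mu$. Otherwise the crossing time is non-constant on each fibre of $B$, so it is almost always a continuity point of $f_{Bz'}$, and both sides vanish. The image under $B$ of $\kappa''$ times the density of $Z'$ is a weight $g''\le g$. By \eqref{eq:bound} for the weight $g-g''$, the result for $(f',\kappa'')$ differs from the result for $(f,\kappa)$ by at most $\|v\|\,\E[\kappa(Z)-\kappa''(Z')]$. Both errors tend to $0$ with $\delta$.

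Axiom LI follows by representing two games with a common vector $\mu$. For Axiom SY, represent $\theta_*v$ as $f\circ\theta_*\mu$ and use the functions $\chi_y\circ\theta$. Since the measures \eqref{eq:pivot} satisfy \eqref{eq:equiv}, we get $\varphi_\delta(\theta_*v)(\theta^{-1}S)=\varphi_\delta v(S)$. Axiom EF was shown above. As $\|\varphi v\|\le\|v\|$, the map $\varphi$ extends by continuity to $\Q_{\rm B}$, with the same properties. If $v$ is monotone, then
\[
\|\varphi v\|\le\|v\|=v(I)=\varphi v(I).
\]
Hence $\varphi v\ge0$, and $\varphi$ is a value of norm one.

\emph{Step 3: products.} Let $v=\prod_{i=1}^mf_i\circ\nu_i$ with distinct $\nu_i$, and let $\mu$ be a basis of their span chosen among them. Put $Z_i=\delta^2X(\nu_i)$, and define
\[
K_i(r)=\kappa(Z)\,\id_{\{\delta<r-Z_i<1-\delta\}}\prod_{j\ne i}f_j(r+Z_j-Z_i).
\]
For fixed $r$ and $j\ne i$, the point $r+Z_j-Z_i$ a.s.\ avoids the discontinuities of $f_j$. In the difference quotient that defines $F_g$, change one factor at a time. Fubini's theorem and dominated convergence give
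\[
F_g(\mu(S))=\sum_{i=1}^m\nu_i(S)\int_0^1\E[K_i(r)]\dd f_i(r).
\]
For $h=(\nu_i,a)$ with quota $q$, we have $\kappa(Z)j_h(Z)=f_i[a]K_i(q)$ a.s. For any other house, $\kappa(Z)j_h(Z)=0$ a.s. Therefore
\[
\varphi_\delta v=\sum_{i=1}^m\bigg(\int_0^1\E[K_i(r)]\dd f_i^{\rm c}(r)\bigg)\nu_i+\sum_{i=1}^m\sum_{a=(q,\pm)}f_i[a]\,\E\big[K_i(q)\,\pi^{\pp}_{(\nu_i,a)}\big].
\]
For $0<r<1$, the variable $K_i(r)$ converges boundedly and a.s.\ to $\prod_{j\ne i}f_j(r;X(\nu_j)-X(\nu_i))$ as $\delta\to0$. This limit equals $\prod_{j\ne i}f_j(r)$ for all but countably many $r$. Thus \eqref{eq:main} holds.

\emph{Step 4: functions that are not Borel.} Suppose that $p^{(q,-)}=p^{(q,+)}$ for all $q$. The two houses that share a hyperplane can then be treated as one, with $j_h(z)=f_z(t_h+)-f_z(t_h-)$. Steps 1--3 only need $f$ to be Lebesgue measurable on $O$ and these one-sided limits to be measurable.

Both conditions hold automatically. For $y\in O$, let $V(y)$ be the supremum of the variations of $f$ along increasing chains of functions from $0$ to $\chi_y$. Then $V$ and $V-f$ are non-decreasing along the cone $\{y:\chi_y\ge0\}$, which has $\one$ in its interior. For any bounded function with this monotonicity, the right limit in the direction $\one$ is upper semicontinuous and the left limit is lower semicontinuous. The two limits enclose the function. They agree at all but countably many points of each line parallel to $\one$, and hence almost everywhere. So the construction applies on all of $\Q$.
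\end{proof}

\begin{thebibliography}{99}

\bibitem[Aliprantis and Burkinshaw(2006)]{AB06}
Aliprantis, C. D. and Burkinshaw, O. (2006). \emph{Positive Operators}. Springer.

\bibitem[Aumann and Kurz(1977)]{AK77}
Aumann, R. J. and Kurz, M. (1977). Power and taxes. \emph{Econometrica}, 45, 1137--1161.

\bibitem[Aumann and Shapley(1974)]{AS74}
Aumann, R. J. and Shapley, L. S. (1974). \emph{Values of Non-Atomic Games}. Princeton University Press.

\bibitem[Billera and Heath(1982)]{BH82}
Billera, L. J. and Heath, D. C. (1982). Allocation of shared costs: A set of axioms yielding a unique procedure. \emph{Mathematics of Operations Research}, 7, 32--39.

\bibitem[Dvoretzky et~al.(1951)]{DWW51}
Dvoretzky, A., Wald, A. and Wolfowitz, J. (1951). Relations among certain ranges of vector measures. \emph{Pacific Journal of Mathematics}, 1, 59--74.

\bibitem[Edhan(2012a)]{E12a}
Edhan, O. (2012a). Values of nondifferentiable vector measure games. Discussion Paper 602, Center for the Study of Rationality, Hebrew University of Jerusalem.

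\bibitem[Edhan(2012b)]{E12b}
Edhan, O. (2012b). Payoffs in nondifferentiable perfectly competitive TU economies. Discussion Paper 629, Center for the Study of Rationality, Hebrew University of Jerusalem.

\bibitem[Haimanko(2001)]{H01}
Haimanko, O. (2001). Cost sharing: The nondifferentiable case. \emph{Journal of Mathematical Economics}, 35, 445--462.

\bibitem[Haimanko(2002)]{H02}
Haimanko, O. (2002). Payoffs in nondifferentiable perfectly competitive TU economies. \emph{Journal of Economic Theory}, 106, 17--39.

\bibitem[Hart(1973)]{H73}
Hart, S. (1973). Values of mixed games. \emph{International Journal of Game Theory}, 2, 69--85.

\bibitem[Hart and Neyman(1988)]{HN88}
Hart, S. and Neyman, A. (1988). Values of non-atomic vector measure games: Are they linear combinations of the measures? \emph{Journal of Mathematical Economics}, 17, 31--40.

\bibitem[Kallenberg(2005)]{K05}
Kallenberg, O. (2005). \emph{Probabilistic Symmetries and Invariance Principles}. Springer.

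\bibitem[Kechris(1995)]{K95}
Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

\bibitem[Mertens(1988)]{M88}
Mertens, J.-F. (1988). The Shapley value in the non differentiable case. \emph{International Journal of Game Theory}, 17, 1--65.

\bibitem[Neyman(2001)]{N01}
Neyman, A. (2001). Values of non-atomic vector measure games. \emph{Israel Journal of Mathematics}, 124, 1--27.

\bibitem[Neyman(2002)]{N02}
Neyman, A. (2002). Values of games with infinitely many players. In \emph{Handbook of Game Theory with Economic Applications}, Vol.~3, 2121--2167. North-Holland.

\bibitem[Shapley(1953)]{S53}
Shapley, L. S. (1953). A value for $n$-person games. In \emph{Contributions to the Theory of Games II}, 307--317. Princeton University Press.

\bibitem[Shapley and Shubik(1954)]{SS54}
Shapley, L. S. and Shubik, M. (1954). A method for evaluating the distribution of power in a committee system. \emph{American Political Science Review}, 48, 787--792.

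\bibitem[Tauman(1981)]{T81}
Tauman, Y. (1981). Value on a class of non-differentiable market games. \emph{International Journal of Game Theory}, 10, 155--162.

\bibitem[Weber(1988)]{W88}
Weber, R. J. (1988). Probabilistic values for games. In \emph{The Shapley Value} (A. E. Roth, ed.), 101--119. Cambridge University Press.

\end{thebibliography}

\end{document}
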